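\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,bm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\SetKwProg{Procedure}{Procedure}{}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dw}{d_{\mathrm{w}}}
\newcommand{\Rec}{\textnormal{\textsc{Rec}}}
\newcommand{\Main}{\textnormal{\textsc{StableWalk}}}

\title{A Direct Proof of Lipschitz Continuity\\ for the Shortest Path Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A routing algorithm is easier to rely on if a small change in the edge weights causes only a small change in the route.
Kumabe and Yoshida (FOCS 2023) formalized this requirement as Lipschitz continuity, and proved that the shortest path problem has a polynomial-time $(1+\epsilon)$-approximation algorithm with Lipschitz constant $O(\epsilon^{-1}\log^3 n)$, even under shared randomness.
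Their proof passes through sensitivity to edge contractions, a randomized reduction to unweighted directed graphs, and a collection of stable samplers.

We give a short, self-contained proof that needs none of these.
It keeps their divide-and-conquer strategy, but works on the weighted graph itself and splits each subproblem at an edge, chosen as the first acceptable one in a random order.
The Lipschitz bound then follows from a single induction.
The proof also covers directed graphs, and the constant in the bound is independent of $\epsilon$.
\end{abstract}

\section{Introduction}

Edge weights such as travel times are measured with error and drift over time, while every change of route has a price.
Exact shortest path algorithms ignore this price.
When two disjoint routes are nearly tied, a tiny change in one weight can replace the entire output.

Kumabe and Yoshida~\cite{KY23} showed that randomization and a small loss in accuracy are enough to remove this instability.
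The purpose of this paper is to give a simpler proof of their theorem.
We begin by recalling how they measure stability.

\subsection{Lipschitz Continuity}

Fix a graph $G=(V,E)$ and vertices $s,t\in V$.
An algorithm receives a weight vector $w\in\mathbb{R}_{\geq0}^E$ and returns an $s$-$t$ walk, which, as in~\cite{KY23}, may repeat edges.
Let $N_P(f)$ be the number of times a walk $P$ traverses an edge $f$.
The distance between two outputs is
\[
    \dw\bigl((P,w),(P',w')\bigr):=\sum_{f\in E}\bigl|N_P(f)\,w(f)-N_{P'}(f)\,w'(f)\bigr|.
\]

\begin{definition}[\cite{KY23}]
Let $\mathcal{A}_\pi(w)$ be the output of a randomized algorithm $\mathcal{A}$ on weights $w$ and random seed $\pi$.
The \emph{Lipschitz constant of $\mathcal{A}$ under shared randomness} is the least $L$ such that
\[
    \E_\pi\,\dw\bigl((\mathcal{A}_\pi(w),w),(\mathcal{A}_\pi(w'),w')\bigr)\leq L\,\|w-w'\|_1
    \qquad\text{for all }w,w'\in\mathbb{R}_{\geq0}^E.
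\]
\end{definition}

The ordinary Lipschitz constant of~\cite{KY23} uses the earth mover's distance, that is, the best coupling of the two outputs.
A common seed is one such coupling, so the ordinary constant is also at most $L$.

\subsection{Lipschitz Continuous Algorithm for Shortest Path}

The central result of~\cite{KY23} is a polynomial-time $(1+\epsilon)$-approximation algorithm for the shortest path problem on undirected $n$-vertex graphs with Lipschitz constant $O(\epsilon^{-1}\log^3n)$.
It is Theorem~4.1 there, and Section~8 there extends it to shared randomness.\footnote{Section and statement numbers of~\cite{KY23} refer to the arXiv version.}

We reprove this result, including the extension, as Theorem~\ref{thm:main}.
The proof uses no outside result and gives slightly more.
It applies without change to directed graphs.
In addition, the bound holds uniformly for all $\epsilon\in(0,1)$, whereas the analysis in~\cite{KY23} runs on an auxiliary graph whose size grows with $1/\epsilon$ and absorbs $\log(1/\epsilon)$ into $\log n$.

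\subsection{Related Work}

\paragraph{Lipschitz continuity and sensitivity.}
Kumabe and Yoshida~\cite{KY23} also proved an $\Omega(\epsilon^{-1})$ lower bound for shortest paths and gave algorithms for spanning trees and matchings, which we do not revisit.
Later work treats covering problems~\cite{KY25} and a pointwise variant of the definition~\cite{LVYZ}.
Gima, Kumabe, and Yoshida~\cite{GKY25} obtained a slightly better bound for shortest paths on graphs of bounded treewidth, by applying the exponential mechanism along a shallow tree decomposition.
For general graphs, we know of no earlier proof other than the original one.
If edges are deleted instead of reweighted, no comparable stability is possible~\cite{VY21}.

\paragraph{Random thresholds and random orders.}
Selecting the first element of a random order that lies within a random threshold is the rounding method of Calinescu, Karloff, and Rabani~\cite{CKR05}, also used for tree embeddings~\cite{FRT04}.
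The harmonic-sum argument in Lemma~\ref{lem:pivot} is theirs.
Coupling samples from similar sets through a common order is also the idea behind min-wise hashing~\cite{Broder97}.

\subsection{Technical Overview}

\paragraph{The original proof.}
In an unweighted graph, Kumabe and Yoshida pick a random pivot vertex near the middle of an almost shortest path and recurse on both sides.
They show that contracting an edge changes the output little.
They then extend this analysis to certain contractions in directed graphs, round the weights randomly, replace each edge by two directed paths, and couple the roundings so that a weight change becomes a contraction.
Finally, they replace each sampling step by a stable sampler to allow shared randomness.

We keep their recursion, and their observation that a random splitting position rarely leaves an edge relevant to both halves.
Lemma~\ref{lem:region} is a weighted form of that observation~\cite[Lemmas~3.13 and~3.15]{KY23}.
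Three changes let us dispense with the rest.

\paragraph{Splitting at an edge.}
A weighted path need not have a vertex near its middle, but some edge always covers the middle.
We therefore use an edge as the pivot, output it, and recurse on the parts before and after it.
The quality of a pivot is measured by one score that varies continuously with the weights.
This makes rounding, subdivision, and contraction unnecessary.

\paragraph{Taking the first acceptable edge.}
The pivot is the first edge in a random order whose score is below a random threshold.
None of the distributions we sample from depends on the weights.
We can thus compare two runs on the same seed from the start, with no transport plans or special samplers.

\paragraph{Increasing the tolerance.}
A call with relative tolerance $\gamma$ contributes $O(\gamma^{-1}\log n)$ to the Lipschitz constant.
An edge relevant to the call is relevant to at most $1+1/K$ of its children in expectation, where $K=\Theta(\log n)$.
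We multiply the tolerance by $1+2/K$ at each level, which outweighs this branching.
The whole recursion then costs $O(K)$ times the bound for its root, whatever its depth.
Starting from $\gamma=\Theta(\epsilon/K)$ gives $O(\epsilon^{-1}\log^3n)$.

\subsection{Preliminaries}

The graph $G$ is simple, directed or undirected, and has $n\geq2$ vertices, and $t$ is reachable from $s$.
An \emph{arc} is an edge together with a direction in which it may be traversed, and it has the weight of that edge.
There are at most $n^2$ arcs.
We write $w(P)=\sum_fN_P(f)w(f)$ for the weight of a walk $P$, and $\OPT(w)$ for the minimum weight of an $s$-$t$ path.
Let $H=\sum_{j=1}^{n^2}1/j=O(\log n)$.
Random variables are set in bold.
As in~\cite{KY23}, algorithms compute with real numbers and can sample uniformly from an interval.

\section{Lipschitz Continuity of Shortest Path}

This section proves the following theorem.

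\begin{theorem}\label{thm:main}
For every $\epsilon\in(0,1)$, there is a randomized algorithm that runs in time polynomial in $n$ and $1/\epsilon$, always returns an $s$-$t$ walk of weight at most $(1+\epsilon)\OPT(w)$, and has Lipschitz constant $O(\epsilon^{-1}\log^3n)$ under shared randomness.
The implied constant is absolute.
\end{theorem}

Section~\ref{subsec:algorithm} presents the algorithm.
Section~\ref{subsec:approximation} bounds its running time and approximation ratio, and Section~\ref{subsec:lipschitz} bounds its Lipschitz constant.

\subsection{Algorithm Description}\label{subsec:algorithm}

Algorithm~\ref{alg:main} uses the parameters
\[
    K=\lceil48\ln n\rceil,\qquad q=1+\frac2K,\qquad \gamma_0=\frac{\epsilon}{60K}.
\]
Since $K\geq30$, we have $\frac34q\leq\frac45$.

To keep the recursion shallow, we use the standard device of lengthening every edge slightly.
Let $\eta=\epsilon\cdot\OPT(w)/n^2$, and call $\ell(f)=w(f)+\eta$ the \emph{length} of an edge $f$.
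From now on, shortest paths and the distance $\dist(\cdot,\cdot)$ refer to $\ell$.
We have
\begin{equation}\label{eq:root}
    D_0:=\dist(s,t)\leq\OPT(w)+(n-1)\eta\leq(1+\epsilon/4)\,\OPT(w).
\end{equation}

A call $\Rec(u,v,\gamma)$ returns a $u$-$v$ walk.
It is \emph{nontrivial} if $u\neq v$.
Whenever we discuss a call, we write $D=\dist(u,v)$.
For a splitting position $\theta\in[1/3,2/3]$, the \emph{score} of an arc $e=(a,b)$ is
\[
    \rho_\theta(e)=\max\left\{\frac{\dist(u,a)}{\theta},\ \ \frac{\dist(b,v)}{1-\theta},\ \ \dist(u,a)+\ell(e)+\dist(b,v)\right\}.
\]

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Approximate shortest path by recursive splitting at edges}\label{alg:main}
\Procedure{$\Main(G,w,s,t,\epsilon)$}{
    \lIf{$\OPT(w)=0$}{\Return an $s$-$t$ path of weight $0$}
    Compute $\ell$ and all distances $\dist(\cdot,\cdot)$\;
    \Return $\Rec(s,t,\gamma_0)$\;
}
\Procedure{$\Rec(u,v,\gamma)$}{
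    \lIf{$u=v$}{\Return the empty walk}
    Sample $\bm\theta\in[1/3,2/3]$, $\bm r\in[1,1+\gamma)$, and an order $\bm\sigma$ of the arcs, uniformly and independently\;
    Let the \emph{pivot} $\bm e=(\bm a,\bm b)$ be the first arc in $\bm\sigma$ with $\rho_{\bm\theta}(\bm e)\leq\bm r\cdot\dist(u,v)$\;
    \Return the concatenation of $\Rec(u,\bm a,q\gamma)$, $\bm e$, and $\Rec(\bm b,v,q\gamma)$\;
}
\end{algorithm}

A pivot always exists: on a shortest $u$-$v$ path, the first arc $(a,b)$ with $\dist(u,b)\geq\bm\theta D$ has score exactly $D$.
Every pivot satisfies
\begin{gather}
    \dist(u,\bm a)\leq\bm\theta(1+\gamma)D,\qquad \dist(\bm b,v)\leq(1-\bm\theta)(1+\gamma)D,\label{eq:balance}\\
    \dist(u,\bm a)+\ell(\bm e)+\dist(\bm b,v)\leq(1+\gamma)D.\label{eq:detour}
\end{gather}

The calls occupy nodes of a rooted binary tree, and a call at depth $k$ has $\gamma=q^k\gamma_0$.
The seed consists of one independent triple $(\bm\theta,\bm r,\bm\sigma)$ for each node of the tree.
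Its distribution does not depend on $w$.

\subsection{Approximation Ratio}\label{subsec:approximation}

Assume $\OPT(w)>0$.
The two lemmas below hold for every seed.
The first shows that the recursion ends while the tolerance is still small.

\begin{lemma}\label{lem:depth}
Every nontrivial call $\Rec(u,v,\gamma)$ at depth $k$ satisfies
\[
    D\leq\left(\tfrac34\right)^kD_0,\qquad
    k\leq4\ln\frac{n^3}{\epsilon},\qquad
    \gamma\leq\frac1{30K},\qquad
    \max\{\dist(u,\bm a),\dist(\bm b,v)\}\leq\tfrac34D.
\]
\end{lemma}
\begin{proof}
We use induction on $k$.
The first inequality is trivial at the root, and otherwise follows from the first and last inequalities for the parent.
Since $u\neq v$, we have $D\geq\eta$.
Thus $(4/3)^k\leq D_0/\eta\leq n^3/\epsilon$ by~\eqref{eq:root}, which gives the second inequality.
Hence $q^k\leq\exp(2k/K)\leq(n^3/\epsilon)^{8/K}\leq2/\epsilon$, which gives the third.
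The last follows from~\eqref{eq:balance} and $\frac23(1+\gamma)\leq\frac34$.
\end{proof}

In particular, the recursion has depth $O(\log(n/\epsilon))$, so the running time is polynomial in $n$ and $1/\epsilon$.
Only the first $K$ levels lose accuracy, because at deeper levels the extra length $\eta$ of the pivot pays for the detour.

\begin{lemma}\label{lem:approximation}
The walk $\bm P$ returned by any call satisfies $w(\bm P)\leq(1+\epsilon/4)D$.
\end{lemma}
\begin{proof}
We show by induction from the leaves that a call at depth $k$ satisfies
\[
    w(\bm P)\leq\left(1+\frac{\epsilon}{8K}\right)^{\max\{K-k,\,0\}}D.
\]
This suffices because $\exp(\epsilon/8)\leq1+\epsilon/4$.
The claim is clear for a trivial call, so consider a nontrivial one.

If $k\geq K$, Lemma~\ref{lem:depth} gives $\gamma D\leq(4/5)^K\gamma_0D_0\leq n^{-2}\epsilon\cdot\OPT(w)=\eta$.
The induction hypothesis and~\eqref{eq:detour} then give
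\[
    w(\bm P)\leq\dist(u,\bm a)+\ell(\bm e)-\eta+\dist(\bm b,v)\leq(1+\gamma)D-\eta\leq D.
\]
If $k<K$, they give $w(\bm P)\leq(1+\frac{\epsilon}{8K})^{K-k-1}(1+\gamma)D$, and we have $\gamma\leq\exp(2)\gamma_0\leq\frac{\epsilon}{8K}$.
\end{proof}

\subsection{Lipschitz Continuity}\label{subsec:lipschitz}

Fix weight vectors $w\leq w'$ (coordinatewise) with $\OPT(w)>0$.
The other cases are handled at the end.
We run the algorithm on $w$ and $w'$ with the same seed, and mark the quantities of the second run with primes.
Since $\eta\leq\eta'$, we have $\ell'-\ell\geq w'-w\geq0$.
For $F\subseteq E$, let
\[
    \Delta(F)=\sum_{f\in F}\bigl(\ell'(f)-\ell(f)\bigr).
\]

The \emph{region} $R$ of a call $\Rec(u,v,\gamma)$ in the first run is the set of edges that lie on some $u$-$v$ walk $Q$ with $\ell(Q)\leq(1+5\gamma)D$.
A call is \emph{common} if both runs make it, with the same arguments, at the same node of the tree.
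When analyzing a call, we condition on the samples at its proper ancestors.
These determine the call and are independent of the samples at its own node and below.

We first show that a pivot responds only to changes inside the region.

\begin{lemma}\label{lem:pivot}
In a nontrivial common call with region $R$, we have
\[
    \Pr[\bm e\neq\bm e']\leq\frac{3H\Delta(R)}{\gamma D}.
\]
Moreover, $D'\leq D+\Delta(R)$, and the edge of $\bm e$ always belongs to $R$.
\end{lemma}
\begin{proof}
Fix $\bm\theta=\theta$, and write $\Delta=\Delta(R)$.
Passing from $\ell$ to $\ell'$ lengthens any simple path inside $R$ by at most $\Delta$.
In particular, $D\leq D'\leq D+\Delta$.

Suppose that an arc $e=(a,b)$ has $\rho_\theta(e)\leq(1+\gamma)D$, as the pivot $\bm e$ does.
Then a shortest $u$-$a$ path, the arc $e$, and a shortest $b$-$v$ path form a walk of length at most $(1+\gamma)D$.
All three pieces therefore lie in $R$, and each is lengthened by at most $\Delta$.
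Since $\theta,1-\theta\geq1/3$, it follows that $\rho'_\theta(e)\leq\rho_\theta(e)+3\Delta$.

For every arc $e$, define
\[
    x_e=\min\{\rho_\theta(e)/D,\ 1+\gamma\},\qquad x'_e=\min\{\rho'_\theta(e)/D',\ 1+\gamma\}.
\]
We have $x'_e\leq x_e+3\Delta/D$: this is trivial if $x_e=1+\gamma$, and otherwise follows from the preceding paragraph.
Also, $\rho_\theta\leq\rho'_\theta$ gives $x_e\leq(D'/D)\,x'_e\leq x'_e+2\Delta/D$.
Thus $|x_e-x'_e|\leq3\Delta/D$.

Because $\bm r<1+\gamma$, the two pivots are the first arcs in $\bm\sigma$ with $x_e\leq\bm r$ and with $x'_e\leq\bm r$, respectively.
Number the arcs $e_1,e_2,\ldots$ in nondecreasing order of $\min\{x_e,x'_e\}$.
Suppose that the pivots differ, and let $e_j$ be the first arc in $\bm\sigma$ for which this minimum is at most $\bm r$.
Then:
\begin{itemize}
    \item $\bm r$ lies between $x_{e_j}$ and $x'_{e_j}$, since otherwise $e_j$ would be the pivot of both runs;
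    \item $e_j$ precedes $e_1,\ldots,e_{j-1}$ in $\bm\sigma$, since their minima are also at most $\bm r$.
\end{itemize}
For each fixed $j$, these two events are independent and have probabilities at most $3\Delta/(\gamma D)$ and $1/j$.
Summing over $j$ proves the bound.
\end{proof}

Next, we show that the regions of the two children lie inside that of the parent and rarely share a given edge.

\begin{lemma}\label{lem:region}
Consider a nontrivial call in the first run with region $R$, and let $\bm R_1$ and $\bm R_2$ be the regions of its left and right children.
Then
\[
    \E\bigl[\Delta(\bm R_1)+\Delta(\bm R_2)\bigr]\leq\left(1+\frac1K\right)\Delta(R).
\]
\end{lemma}
\begin{proof}
Fix an edge $f$ and an endpoint $y$ of $f$.
If $f\in\bm R_1$, then $f$ lies on a $u$-$\bm a$ walk $Q$ with
\[
    \ell(Q)\leq(1+5q\gamma)\,\dist(u,\bm a)\leq\dist(u,\bm a)+4\gamma D,
\]
where we used $\dist(u,\bm a)\leq\frac34D$ and $\frac34q\leq\frac45$.
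Extend $Q$ by $\bm e$ and a shortest $\bm b$-$v$ path.
By~\eqref{eq:detour}, the resulting walk has length at most $(1+5\gamma)D$, so $f\in R$.
By~\eqref{eq:balance}, we also have
\[
    \dist(u,y)\leq\ell(Q)\leq(\bm\theta+5\gamma)D.
\]
Symmetrically, $f\in\bm R_2$ implies $f\in R$ and $\dist(y,v)\leq(1-\bm\theta+5\gamma)D$, and hence
\[
    \dist(u,y)\geq D-\dist(y,v)\geq(\bm\theta-5\gamma)D.
\]
Therefore $f$ can lie in both regions only if $\bm\theta$ is within $5\gamma$ of the fixed number $\dist(u,y)/D$.
This has probability at most $30\gamma$, which is at most $1/K$ by Lemma~\ref{lem:depth}.
So $\Pr[f\in\bm R_1]+\Pr[f\in\bm R_2]$ is at most $1+1/K$ for $f\in R$, and is zero for $f\notin R$.
Multiply by $\ell'(f)-\ell(f)\geq0$ and sum over $f$.
\end{proof}

The two lemmas combine into a bound for the whole recursion.

\begin{lemma}\label{lem:induction}
Let $C=14H(K+2)$.
If a common call $\Rec(u,v,\gamma)$ with region $R$ returns $\bm P$ and $\bm P'$ in the two runs, then
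\[
    \E\,\dw\bigl((\bm P,w),(\bm P',w')\bigr)\leq\frac{C}{\gamma}\,\Delta(R).
\]
\end{lemma}
\begin{proof}
We use downward induction on the depth, which is bounded by Lemma~\ref{lem:depth}.
For a trivial call, both walks are empty.
Otherwise, write $\Delta=\Delta(R)$ and condition on the triple $(\bm\theta,\bm r,\bm\sigma)$ of the call.

If the pivots differ, Lemmas~\ref{lem:approximation} and~\ref{lem:pivot} bound the distance between the outputs by
\[
    w(\bm P)+w'(\bm P')\leq2D+2D'\leq4D+2\Delta.
\]
If the pivots agree, then both children are common calls, and the pivot itself contributes at most $w'(\bm e)-w(\bm e)\leq\Delta$.
By the triangle inequality and the induction hypothesis, the conditional expected distance is at most
\[
    \Delta+\frac{C}{q\gamma}\bigl(\Delta(\bm R_1)+\Delta(\bm R_2)\bigr).
\]
Averaging over the triple and applying Lemmas~\ref{lem:pivot} and~\ref{lem:region}, we obtain
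\begin{align*}
    \E\,\dw\bigl((\bm P,w),(\bm P',w')\bigr)
    &\leq4D\cdot\frac{3H\Delta}{\gamma D}+2\Delta+\frac{C}{q\gamma}\left(1+\frac1K\right)\Delta\\
    &\leq\left(14H+C\cdot\frac{K+1}{K+2}\right)\frac{\Delta}{\gamma}
    =\frac{C}{\gamma}\,\Delta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time was bounded after Lemma~\ref{lem:depth}.
The output is optimal if $\OPT(w)=0$.
Otherwise, Lemma~\ref{lem:approximation} and~\eqref{eq:root} bound its weight by $(1+\epsilon/4)^2\,\OPT(w)\leq(1+\epsilon)\OPT(w)$.

We claim that the Lipschitz constant under shared randomness is at most
\[
    L:=\frac{2C}{\gamma_0}=\frac{1680\,HK(K+2)}{\epsilon}=O(\epsilon^{-1}\log^3n).
\]
First suppose $w\leq w'$, and let $\delta=\|w'-w\|_1$, so that $\OPT(w')\leq\OPT(w)+\delta$.
If $\OPT(w)=0$, the two outputs have weights $0$ and at most $2\delta$, so their distance is at most $2\delta\leq L\delta$.
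If $\OPT(w)>0$, then
\[
    \Delta(E)=\delta+|E|(\eta'-\eta)\leq2\delta,
\]
and Lemma~\ref{lem:induction}, applied to the root, bounds the expected distance by $L\delta$.

For arbitrary $w$ and $w'$, let $w''$ be their coordinatewise maximum.
Run the algorithm on all three vectors with the same seed.
By the triangle inequality, the expected distance between the outputs on $w$ and $w'$ is at most $L\|w''-w\|_1+L\|w''-w'\|_1=L\|w-w'\|_1$.
\end{proof}

\end{document}
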